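# NEXT-TO-NEXT-TO-LEADING ORDER THRESHOLD CORRECTIONS TO POLARIZED QUARK-GLUON COMPTON SCATTERING IN PROMPT PHOTON PRODUCTION

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The differential cross-section of the subprocess $qg\to\gamma X$ is calculated near partonic threshold at next-to-next-to-leading order (NNLO), for both helicity configurations of the colliding partons. All plus distributions are obtained in closed form, and the delta-function term is expressed through published two-loop quantities.

The leading logarithm at next-to-leading power is also obtained at NNLO, with full colour and angular dependence. It includes soft-quark emission and, to my knowledge, is new even without polarization. It differs from the next-to-leading order term times the Sudakov factor. The difference has opposite signs for the two helicity configurations, so it does not cancel in the double-spin asymmetry.

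## I. INTRODUCTION

A prompt photon leaves a hadronic collision without further strong interaction. In proton-proton collisions it comes mainly from Compton scattering $qg\to q\gamma$, so its double-spin asymmetry measures the gluon helicity distribution.

In [1] Alizada and Ahmadov studied this subprocess at NICA energies, and in [2] they considered annihilation. Ref. [1] keeps eleven one-loop graphs and quotes a rational squared matrix element of order $\alpha_e\alpha_s^3$. A finite cross-section at that order also requires two-loop graphs and real emission, so the formulas of [1] are not used here.

The complete next-to-leading order (NLO) corrections were found in [3] without polarization and in [4] with it. Threshold logarithms were resummed at next-to-leading logarithmic (NLL) accuracy in [5], and for polarized beams in [6]. I know of no polarized result beyond NLO and NLL.

Without polarization, the leading-power threshold terms are known at NNLO [7,8], and full NNLO results for isolated photons exist numerically [9].

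Next-to-leading-power logarithms for processes with a recoiling jet were calculated at NLO in [10]. In [11] a class of them was included at higher orders by modifying the resummation exponents. For processes with two coloured directions, higher orders have been fixed by the cancellation of poles [12,13] and the double logarithms of soft-quark emission [14]. Those two ideas are taken over below. The new difficulty is that a soft quark can be emitted from three legs, with interference and colour correlations.

Threshold terms matter at NICA, where a photon of a few GeV already probes steeply falling parton distributions. The present article calculates them at NNLO for each helicity configuration. The main results are (7) and (18).

## II. NEXT-TO-NEXT-TO-LEADING ORDER DIFFERENTIAL CROSS-SECTION OF THE SUBPROCESS $qg\to\gamma X$

For $q(p_1)g(p_2)\to\gamma(p_4)X$, with massless quarks and no photon isolation, put

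$$\hat s=(p_1+p_2)^2,\qquad \hat t=(p_2-p_4)^2,\qquad \hat u=(p_1-p_4)^2,$$

$$v=-\frac{\hat u}{\hat s},\qquad \bar v=1-v,\qquad x=\frac{\hat s+\hat t+\hat u}{\hat s},\qquad a=\frac{\alpha_s(\mu)}{4\pi}.$$

Threshold is $x\to0$ at fixed $0<v<1$. The labels $+$ and $-$ denote equal and opposite initial helicities. Define

$$\hat s^3\frac{d^2\hat\sigma_\pm}{d\hat t\,d\hat u}=\frac{2\pi\alpha_e\alpha_se_q^2}{N_c}F_\pm,\qquad F_\pm=B_\pm\delta(x)+aF^{(1)}_\pm+a^2F^{(2)}_\pm+\dots,\tag{1}$$

where $B_+=1/v$ and $B_-=v$. At hadron level, $(\hat\sigma_++\hat\sigma_-)/2$ is convoluted with unpolarized distributions and $(\hat\sigma_+-\hat\sigma_-)/2$ with helicity distributions. All collinear singularities, including photon fragmentation, are subtracted at the scale $\mu$ in the usual helicity-conserving $\overline{\rm MS}$ scheme.

With helicity labels suppressed, the threshold expansion is

$$F^{(n)}=B\Big\{c^{(n)}_\delta\delta(x)+\sum_{m=0}^{2n-1}c^{(n)}_m\Big[\frac{\ln^mx}{x}\Big]_+\Big\}+b_n\ln^{2n-1}x+O(\ln^{2n-2}x).\tag{2}$$

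The derivation uses collinear factorization, the leading-power factorization of [7], and expansion by regions [15] in $d=4-2\epsilon$. A tilde denotes the Laplace transform $\int_0^\infty dx\,e^{-\nu x}$, taken term by term.

### Leading power

In [7] the cross-section is factorized into hard coefficients, beam matrix elements, a quark jet function and a soft function. Write the hard operators in a helicity basis. For longitudinally polarized protons, rotations about the beam axis make the beam matrix elements diagonal in helicity. The inclusive jet function is also diagonal, and parity makes it helicity independent. The soft function contains only Wilson lines, and there is a single colour structure. Therefore

$$\tilde F_\pm=B_\pm H_\pm\,\tilde j(L_j)\,\tilde s(L_s)\tag{3}$$

at leading power. Here $B_\pm H_\pm$ is the squared $\overline{\rm MS}$ finite remainder of $qg\to q\gamma$, summed over final helicities, with $H_\pm=1+ah_\pm+a^2h^{(2)}_\pm+\dots$. The logarithms are

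$$L_j=\lambda+l,\quad L_s=\lambda+l_s,\quad \lambda=-\ln(\nu e^{\gamma_E}),\quad l=\ln\frac{\hat s}{\mu^2},\quad l_s=\frac{l-\ln(v\bar v)}2 .$$

The amplitudes (A1) give

$$h_+=h_0+6C_F\ln v-\frac1{N_c}\Big[\ln^2\bar v+\bar v^2\Big(\ln^2\frac{\bar v}v+\pi^2\Big)+2v\ln\frac{\bar v}v\Big],$$

$$h_-=h_0-\frac1{N_c}\Big[\ln^2\frac{\bar v}v+\pi^2+\frac{\bar v^2}{v^2}\ln^2\bar v+\frac2v\ln\bar v\Big],\tag{4}$$

$$h_0=2C_F(3l-7)+N_c\Big[\frac{4\pi^2}3-2l(l+\ln v)\Big]+\frac1{N_c}\Big[(l+\ln\bar v)^2-\frac{\pi^2}6\Big].$$

Write $\ln\tilde j=aj_1+a^2j_2$ and $\ln\tilde s=as_1+a^2s_2$. The known one-loop functions and evolution equations [7,16] are

$$j_1=C_F\Big(2L^2-3L+7-\frac{2\pi^2}3\Big),\qquad j_2'=-\beta_0j_1+4C_FKL+\gamma^J,$$

$$s_1=C_A\Big(4L^2+\frac{\pi^2}2\Big),\qquad s_2'=-2\beta_0s_1+8C_AKL+2\gamma^S,$$

where $\beta_0=\frac{11}3C_A-\frac23n_f$, $K=(\frac{67}9-\frac{\pi^2}3)C_A-\frac{10}9n_f$, and

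$$\gamma^J=C_F^2\big(2\pi^2-\tfrac32-24\zeta_3\big)+C_FC_A\big(40\zeta_3-\tfrac{1769}{54}-\tfrac{11\pi^2}9\big)+C_Fn_f\big(\tfrac{121}{27}+\tfrac{2\pi^2}9\big),$$

$$\gamma^S=C_A^2\big(14\zeta_3-\tfrac{404}{27}+\tfrac{11\pi^2}{18}\big)+C_An_f\big(\tfrac{56}{27}-\tfrac{\pi^2}9\big).$$

Hence $\ln(\tilde j\tilde s)=a\sum e_m\lambda^m+a^2\sum f_m\lambda^m$, with

$$e_2=2C_F+4C_A,\qquad e_1=C_F(4l-3)+8C_Al_s,\qquad e_0=j_1(l)+s_1(l_s),$$

$$f_3=-\tfrac23\beta_0(C_F+4C_A),\qquad f_2=Ke_2-\tfrac12\beta_0\big[C_F(4l-3)+16C_Al_s\big],\tag{5}$$

$$f_1=4K(C_Fl+2C_Al_s)-\beta_0\big[j_1(l)+2s_1(l_s)\big]+\gamma^J+2\gamma^S,$$

and $f_0=j_2(l)+s_2(l_s)$.

The inverse transform of $e^{p\lambda}$ is $e^{-\gamma_Ep}x^{p-1}/\Gamma(p)$. Expanding it in $p$ gives at NLO

$$c^{(1)}_1=2e_2,\qquad c^{(1)}_0=e_1,\qquad c^{(1)}_\delta=e_0+h_\pm\equiv c_\pm,\tag{6}$$

and at NNLO

$$\boxed{\begin{aligned}
c^{(2)}_3&=2e_2^2,\qquad c^{(2)}_2=3(e_1e_2+f_3),\\
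c^{(2)}_1&=e_1^2+2e_2c_\pm+2f_2-6\zeta_2e_2^2,\\
c^{(2)}_0&=e_1c_\pm+f_1-3\zeta_2(e_1e_2+f_3)+4\zeta_3e_2^2,\\
c^{(2)}_\delta&=h^{(2)}_\pm+e_0h_\pm+\tfrac12e_0^2+f_0-\zeta_2\big(\tfrac12e_1^2+e_2c_\pm+f_2\big)\\
&\quad+2\zeta_3(e_1e_2+f_3)+\tfrac{\pi^4}{120}e_2^2 .
\end{aligned}}\tag{7}$$

Only $c_\delta^{(2)}$ needs the two-loop constants of [16] and the two-loop helicity amplitudes of [17]. They are not reproduced here.

### Next-to-leading power: mass factorization

Put $\ell=\ln\nu$, $\xi=\epsilon\ell$ and $Y=e^\xi$. Each loop or emission is hard, collinear or soft, and contributes a factor $1$, $Y$ or $Y^2$ respectively. Terms of order $1/\nu$ need at least one real emission. Before subtraction, at order $a^n$ they are therefore combinations of $Y,\dots,Y^{2n}$.

Assign weight one to $1/\epsilon$ and to $\ell$. To find $b_n$ it suffices to keep weight $2n$ at leading power and weight $2n-1$ at order $1/\nu$. A higher weight cannot occur at order $1/\nu$. It has no counterterm, and a nonzero combination of $2n$ exponentials cannot be $O(\xi^{2n})$.

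At this accuracy an unsubtracted leading-power cross-section is its Born term times the standard Sudakov factor $e^{aE}$, where

$$\epsilon^2E=-2(C_e+C_J)+4C_JY+2(C_e-C_J)Y^2 .\tag{8}$$

Here $C_e$ is the sum of the Casimirs of the incoming and fragmenting partons, and $C_J$ is that of the recoiling parton. For Compton scattering $C_e=C_F+C_A$ and $C_J=C_F$, and the finite part of $E$ is $e_2\ell^2$. Define $r_1$, $r_2$ and $\rho$ by

$$\tilde F_{\rm bare}=e^{aE}\Big[B+\frac{ar_1+a^2r_2}\nu\Big],\qquad \tilde F=e^{ae_2\ell^2}\Big[B+\frac{-ab_1\ell+a^2\rho\,\ell^3}\nu\Big].\tag{9}$$

Since $\ell^m/\nu$ corresponds to $(-\ln x)^m$, we have $b_2=e_2b_1-\rho$.

*Diagonal splittings.* The kernels are $2C_iz/(1-z)+O(1-z)$ and conserve helicity to this order. Acting on the invariant cross-section $F/\hat s^2$, they give

$$2C_F\int\frac{dx'}{x'}F(x-x',v)+2C_A\int\frac{dx'}{x'}F(x-x',v+x').$$

In Laplace space this is the operator $-2C_e\ell+2C_A\partial_v/\nu$. The counterterm is the exponential of $-2a/\epsilon$ times this operator. As $E$ does not depend on $v$, the derivative contributes to $r_1$ but not to $r_2$.

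*Off-diagonal splittings.* These are of order $1/\nu$, so they must multiply a leading-power process. There are two cases, labelled by the leg $i$:

- $i=2$: the splitting $g\to\bar q$, followed by $q\bar q\to\gamma g$.
- $i=4$: the scattering $qg\to qg$, followed by $q\to\gamma$.

The Born functions times the endpoint kernel and Jacobian, which together give $1/(2v)$ and $1$ respectively, are

$$W_2^+=0,\quad W_2^-=C_F\Big(\frac1{\bar v}+\frac{\bar v}{v^2}\Big),\quad W_4^+=\frac{C_F}{\bar v}+\frac{C_A}{v^2},\quad W_4^-=\bar v^2W_4^+ .\tag{10}$$

Let $C_i$ be the Casimir of leg $i$, so that $C_2=C_A$ and $C_4=0$. Put $\kappa_i=C_F-C_i$ and $\eta=C_A-C_F$. In powers of $\alpha_s/2\pi$, the two-loop kernels behave as $P^{(1)}\simeq\kappa_i\ln^2(1-z)P^{(0)}$, with or without polarization [18]. The off-diagonal element of

$$1-\frac{2a}\epsilon P^{(0)}+4a^2\Big(\frac{P^{(0)}P^{(0)}}{2\epsilon^2}-\frac{P^{(1)}}{2\epsilon}\Big)$$

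is then its lowest-order value times $1+2a(C_i+C_F)\ell/\epsilon+a\kappa_i\ell^2$.

This element multiplies the unsubtracted cross-section of process $i$, divided by the quark counterterm $1+4aC_F\ell/\epsilon$. The exponent of process $i$ follows from (8) by $C_e\to C_e+\kappa_i$ and $C_J\to C_J+\eta$. Collecting the factors, with $B'=dB/dv$,

$$r_1=-\frac2\epsilon(2C_AB'+W_2+W_4)-b_1\ell+O(\epsilon),\tag{11}$$

$$\epsilon^3r_2=-2\sum_{i=2,4}W_i\Big[\kappa_i(2Y^2-2-2\xi+\xi^2)-2\eta(Y-1)^2\Big]+\rho\,\xi^3+O(\xi^4).\tag{12}$$

These equations determine $b_1$ and $\rho$ once the coefficients of $Y$ in $r_1$ and $r_2$ are known. In particular, double real emission need not be integrated.

### Next-to-leading power: the coefficient of $Y$

This coefficient comes from $qg\to\gamma\,g(p_3)q(p_5)$, with partons 3 and 5 collinear and any loop hard. Set $\hat s=1$. With the amplitude (A2), the contribution to $F$ is

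$$2a\,x^{-\epsilon}\int_0^1dz\,[z(1-z)]^{-\epsilon}\,|M|^2,$$

averaged over the azimuth of the pair. The highest pole comes from the two endpoints. At each one let $z$ be the momentum fraction of the soft parton. We need the term $x^0/z$ of $|M|^2$.

*Soft gluon.* Put $y_1=|s_{13}|$ and $y_2=|s_{23}|$. Equation (A3) gives

$$|M|^2=\frac{\phi_\pm}2\Big[\frac{N_c}{y_1y_2}+\frac{N_c(v+x-y_2)}{xy_2}-\frac{\bar v-y_1}{N_c\,xy_1}\Big],\qquad \phi_\pm=B_\pm\Big[2\mp\Big(y_1+\frac{x-\bar vy_2}v\Big)+\dots\Big].\tag{13}$$

The two-body angular integrals have the poles

$$\langle1/y_1\rangle=-\frac1{\epsilon\bar v},\qquad \langle1/y_2\rangle=-\frac1{\epsilon(v+x)},\qquad \langle1/(y_1y_2)\rangle=-\frac2\epsilon x^{-1-\epsilon}.$$

The last one belongs to $Y^2$. The three terms of (13) contribute to $Y$ as follows.

- In the first, the poles of $\langle1/y_2\rangle-(\bar v/v)\langle1/y_1\rangle$ cancel at order $x^0$. It has no $x^0/z$ term.
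- In the second, the pole lies at $y_2=0$, $y_1\simeq x/v$, where $\phi=2(B+xB')$. It gives $C_AB'/z$.
- In the third, the pole lies at $y_1=0$, $y_2=x/\bar v$, where $\phi=2B$. It has no $x^0/z$ term.

The one-loop double poles are given by (A6). The overall factor $-(2C_F+C_A)/\epsilon^2$ is already contained in $e^{aE}$. The only other term without a factor $x^{-\epsilon}$ is proportional to the first term of (13), which has no $x^0/z$ part. Soft gluons thus do not contribute to the coefficient of $Y$ in $r_2$.

*Soft quark.* Partial fractions in the spinor $|5\rangle$ split (A2) as $M=M_2+M_3+M_4$, where $M_i\propto1/\langle5i\rangle$ describes emission from leg $i$.

Write $|5\rangle=\sqrt z\,(|3\rangle+\chi|n\rangle)$, with a fixed reference spinor $|n\rangle$ and $|\chi|^2\propto x/z$. Then $M_3\propto1/(\sqrt z\chi)$, while $\sqrt zM_2$ and $\sqrt zM_4$ are power series in $\chi$. Their interference with $M_3$ contains only $\chi^k/\bar\chi$ with $k\ge0$ and its conjugate, so it vanishes on azimuthal averaging. The term $|M_3|^2$ is of leading power.

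The $x^0/z$ term is therefore $|M_2+M_4|^2$ at $\chi=0$. There, up to a common phase, $M_i=\sqrt{\omega/z}\;m_i$, with the following values.

| Initial helicities | Negative-helicity boson | $\omega$ | $m_2$ | $m_4$ |
|---|---|---|---|---|
| $+$ | 2 | $1/(v^2\bar v)$ | $0$ | $t_{23}-\bar v\,t_{32}$ |
| $-$ | 3 | $\bar v/v^2$ | $-t_{23}$ | $t_{23}-\bar v\,t_{32}$ |
| $-$ | 4 | $1/\bar v$ | $t_{23}$ | $0$ |

The colour tensors $t_{23}$ and $t_{32}$ are defined in the Appendix. Summing over the relevant rows, define

$$w=\sum\omega\,|m_2+m_4|^2,\qquad \tau=\sum\omega\,\big\langle m_2+m_4\,\big|\,\mathbf T_1\!\cdot\!\mathbf T_5\,m_2+(\mathbf T_1+\mathbf T_2)\!\cdot\!\mathbf T_5\,m_4\big\rangle .$$

The matrices (A4) give

$$w^+=W_4^+,\qquad \tau^+=-C_FW_4^+-\frac1{4\bar v}+\frac{N_c^2\bar v}{4v^2},$$

$$w^-=C_F\Big(\frac1{\bar v}+\frac{\bar v^3}{v^2}\Big),\qquad \tau^-=-\frac1{4N_c^2}\Big(\frac1{\bar v}+\frac{\bar v^3}{v^2}\Big)-\frac{\bar v^2}{4v}.\tag{14}$$

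Adding both endpoints, the coefficient of $Y$ in $r_1$ is $-2(C_AB'+w)/\epsilon$. The pole of (11) fixes the coefficient of $Y^2$, and hence

$$b_1=6C_AB'+4(W_2+W_4)-2w .\tag{15}$$

At one loop use (A5). Drop the terms containing $s_{35}^{-\epsilon}=x^{-\epsilon}$, and subtract the overall factor contained in $e^{aE}$. Nothing remains for $M_3$. For $i=2,4$, the amplitude $M_i$ is multiplied by

$$\frac a{\epsilon^2}\Big[-\kappa_i-\eta+2\kappa_iz^{-\epsilon}+2z^{-2\epsilon}\sum_{j\ne i,3,5}\mathbf T_j\!\cdot\!\mathbf T_5\Big].$$

Take twice the real part of the interference with the tree amplitude, and use $\int_0^1dz\,z^{-1-k\epsilon}=-1/(k\epsilon)$. The terms in $\kappa_i$ cancel. The coefficient of $Y$ in $\epsilon^3r_2$ is

$$d_1=4\eta w-\tfrac83\tau .\tag{16}$$

### Solution of the pole conditions

For any combination $f$ of $Y,\dots,Y^4$, the coefficient of $Y$ is

$$\Lambda[f]=-\tfrac16(\partial_\xi-2)(\partial_\xi-3)(\partial_\xi-4)f\,\big|_{\xi=0}.$$

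This functional annihilates $O(\xi^4)$ terms. On $1,\xi,\xi^2,\xi^3,Y,Y^2$ it takes the values $4,-\frac{13}3,3,-1,1,0$. Applying it to (12) gives

$$d_1=-\sum_iW_i\Big(\frac{22}3\kappa_i-8\eta\Big)-\rho .\tag{17}$$

Comparison with (16) yields the NNLO coefficient for either helicity configuration:

$$\boxed{\,b_2=e_2b_1-\rho,\qquad \rho=-4\eta w+\frac83\tau-\sum_{i=2,4}W_i\Big(\frac{22}3\kappa_i-8\eta\Big).\,}\tag{18}$$

## III. RESULTS AND THEIR DISCUSSION

For $N_c=3$, equations (10), (14), (15) and (18) give

$$b_1^+=\frac8{3\bar v}-\frac{12}{v^2},\qquad b_1^-=\frac8{3\bar v}+\frac{44}{3v^2}-\frac{64}{3v}+\frac{82}3-\frac{8v}3,$$

$$\rho^+=-\frac{86}{9\bar v}-\frac{14+6v}{v^2},\qquad \rho^-=\frac{226}{9\bar v}+\frac{\bar v\,(966+178v-96v^2)}{27v^2},\tag{19}$$

$$b_2^+=\frac{146}{3\bar v}-\frac{162}{v^2}+\frac6v,\qquad b_2^-=\frac{14}{\bar v}+\frac{538}{3v^2}-\frac{7660}{27v}+\frac{11098}{27}-\frac{128v}3 .\tag{20}$$

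The sum $b_2^++b_2^-$ enters the unpolarized cross-section and the difference enters the polarized one. The NLO coefficients (6) and (15) are limits of the known NLO cross-sections [3,4] and are not claimed as new.

*Double-spin asymmetry.* By (3), the leading-power logarithms cancel to all orders in the partonic asymmetry:

$$\hat A_{LL}=\frac{\tilde F_+-\tilde F_-}{\tilde F_++\tilde F_-}=\frac{H_+-v^2H_-}{H_++v^2H_-}.\tag{21}$$

This extends the near cancellation seen at NLL in [6]. At $v=1/2$, equation (4) gives $h_+-h_-=\pi^2/4-\frac{28}3\ln2$, so that $\hat A_{LL}\approx0.6-0.10\,\alpha_s$.

Threshold logarithms first enter the asymmetry at order $1/\nu$. By (9), the leading NNLO term of $\ln(\tilde F_-/\tilde F_+)$ at that power is

$$a^2\,\frac{\ln^3\nu}{\nu}\Big(\frac{\rho^-}v-v\rho^+\Big).$$

Equation (19) shows that $\rho^+<0<\rho^-$ for all $0<v<1$. The two contributions therefore add at every angle. Multiplying the NLO result by the Compton Sudakov factor would set $\rho=0$ and miss this term.

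*Checks at leading power.* The $\mu$ dependence of (6) cancels against that of the coupling and the parton distributions. At $v=1/2$, $\mu^2=\hat s/2$ and $L_j=0$, the helicity sum of (3) has the relative correction

$$\frac{\alpha_s}\pi\Big[\frac{\pi^2}{60}(7C_F+19C_A)-\frac74C_F+\frac{C_F}2\ln^22-\frac{C_F-2C_A}{10}\ln2\Big],$$

which is the constant of Catani, Mangano and Nason [5].

*Checks at next-to-leading power.* The soft-quark coefficient of $Y^2$ in $r_1$ can be found directly. It comes from the terms of the squared amplitude (A2) with denominator $s_{25}s_{45}$. For opposite helicities they give

$$-\frac2\epsilon\,\frac{\bar v}v\Big(\frac{N_c}v-\frac1{N_c}\Big)=\frac2\epsilon\,(w^--W_2^--W_4^-),$$

as (11) requires.

With the colour charges changed, (15) and (18) also apply to three simpler processes, in which $\tau=0$ and the $B'$ term is absent.

| Process | Input | $b_2/b_1$ |
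|---|---|---|
| Deep-inelastic scattering, gluon channel | $e_2=4C_A-2C_F$, $w=W$, $\kappa=C_F-C_A$, $\eta=0$ | $(5C_F+C_A)/3$ |
| Drell-Yan, $qg$ channel | $e_2=4(C_F+C_A)$, $w=0$, $\kappa=C_F-C_A$, $\eta=0$ | $(35C_F+13C_A)/6$ |
| Thrust, soft-quark part | $e_2=-4C_F$, $W=0$, $\eta=C_A-C_F$ | $-2(C_F+C_A)$ |

All three agree with the known NNLO results [19,13]. They do not test the colour correlation $\tau$, which rests on the derivation of (A5).

## CONCLUSIONS

Equation (7) extends polarized quark-gluon Compton scattering from NLO and NLL accuracy to all NNLO terms that are singular at threshold.

Equations (18)-(20) give the largest remaining term, of relative order $\alpha_s^2\ln^3x$, with and without polarization. Its soft-gluon part equals the NLO term times the Sudakov factor. Its soft-quark part does not, and the excess survives in the double-spin asymmetry.

These results are a threshold expansion, not the full NNLO cross-section: non-singular terms of order $\ln^2x$ and lower are not determined. A prediction for NICA also needs the other partonic channels, the fragmentation contribution and a numerical convolution with parton distributions. None of these is carried out here.

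## APPENDIX

## MATRIX ELEMENTS OF THE PROCESS

**One-loop amplitudes for $qg\to q\gamma$.** Put $S=\hat t$. Take $(T,U)=(\hat s,\hat u)$ for equal helicities and $(\hat u,\hat s)$ for opposite helicities, and let $L_X=\ln(-X/\mu^2-i0)$. In this notation the known $\overline{\rm MS}$ finite remainders [17] equal the tree amplitudes times $1+a[N_cR_1/2-R_2/(2N_c)]$, where

$$R_1=-2L_TL_U+3L_U-7+\frac{4\pi^2}3,$$

$$R_2=-L_S^2+3L_U-7+\frac{7\pi^2}6+(L_S-L_T)^2+\frac{S^2}{T^2}\big[(L_S-L_U)^2+\pi^2\big]-\frac{2U}T(L_S-L_U).\tag{A1}$$

Helicity amplitudes that vanish at tree level first contribute to $h^{(2)}_\pm$.

**Tree amplitudes for $qg\to\gamma gq$.** Treat all momenta as outgoing, with $s_{ij}=2p_i\cdot p_j$ and quark helicities $1^-,5^+$. If boson $m$ is the only one of negative helicity, the maximally helicity violating (MHV) amplitude is [20]

$$M=\frac{\langle1m\rangle^3\langle5m\rangle}{\langle54\rangle\langle41\rangle}\Big[\frac{t_{23}}{\langle52\rangle\langle23\rangle\langle31\rangle}+\frac{t_{32}}{\langle53\rangle\langle32\rangle\langle21\rangle}\Big],\qquad t_{ij}=T^{a_i}T^{a_j}.\tag{A2}$$

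The colour product is $\langle t|t'\rangle={\rm tr}(t^\dagger t')/(N_cC_F)$. The normalization is fixed by the collinear limit $|M_3|^2\to C_FB/x$.

If $m$ is the only boson of positive helicity, $|s_{1m}^3s_{5m}|$ is replaced by $|s_{1m}s_{5m}^3|$ in the square. These configurations are negligible for a soft quark. For a soft gluon the configurations with $m=3$ are negligible. The others sum to (13), with

$$\phi_+=\frac1{v\,s_{45}}+\frac{s_{45}^2}{|s_{25}|},\qquad \phi_-=\frac{v^2}{|s_{25}|}+\frac{s_{25}^2}{v\,s_{45}},\tag{A3}$$

where $s_{45}=1-y_1-y_2$ and $|s_{25}|=v+x-y_2$.

In the basis $(t_{23},t_{32})$, the Fierz identity gives

$$\langle1\rangle=\begin{pmatrix}C_F&-\frac1{2N_c}\\-\frac1{2N_c}&C_F\end{pmatrix},\qquad \langle\mathbf T_1\!\cdot\!\mathbf T_5\rangle=-\frac1{4N_c^2}\begin{pmatrix}1&N_c^2+1\\N_c^2+1&1\end{pmatrix},$$

$$\langle\mathbf T_3\!\cdot\!\mathbf T_5\rangle=\frac14\begin{pmatrix}1&1\\1&1-N_c^2\end{pmatrix}.\tag{A4}$$

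Colour conservation gives $(\mathbf T_1+\mathbf T_2)\cdot\mathbf T_5=-C_F-\mathbf T_3\cdot\mathbf T_5$.

**One-loop double poles.** Reduce the five-point amplitude to scalar integrals and let parton $r$ become soft. Three kinds of scale factor occur:

- hard factors $(-s_{ij})^{-\epsilon}$;
- collinear factors $(-s_{ir})^{-\epsilon}$;
- soft factors $\mathcal S_{ij}=(-s_{ij}/(s_{ir}s_{jr}))^\epsilon$, whose double poles come from the box with consecutive massless corners $i,r,j$.

Below, $O(1/\epsilon)$ means such factors with at most single poles. The sum must reproduce the universal infrared poles [21], whose weight-two part is

$$\frac{2a}{\epsilon^2}\sum_{i<j}\mathbf T_i\!\cdot\!\mathbf T_j\,(-s_{ij})^{-\epsilon}M .$$

*Soft quark, $r=5$.* A hard loop corrects the four-point process underlying $M_i$. Its double pole is $-\Sigma_i/\epsilon^2$, with $\Sigma_2=\Sigma_3=2C_F+C_A$ and $\Sigma_4=2C_F+2C_A$. Emission from leg 1 involves the finite amplitude $gg\to g\gamma$ and has no hard pole.

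At leading power in the soft momentum, a soft loop has exactly one soft-quark vertex, on some leg $i$. The only graph that is not scaleless joins another leg $j$ to the soft quark by a gluon. Its numerator is $\bar u(p_5)\not p_j(\not p_5+\not k)u(p_i)$. The components of the loop momentum $k$ along $p_i$ and $p_j$ drop out. Invariance under rescaling of $p_i$ and $p_j$ then makes the graph a universal constant times $\mathcal S_{ij}\,\mathbf T_j\cdot\mathbf T_5M_i$.

In the hard loop, $-2a\ln(-s_{ij})/\epsilon$ multiplies $(\mathbf T_i+\mathbf T_5)\cdot\mathbf T_j$. In the universal formula it multiplies $\mathbf T_i\cdot\mathbf T_j$. The difference fixes the constant to be $2a/\epsilon^2$.

Write the collinear term of leg $j$ as $a\mathcal J_j(-s_{j5})^{-\epsilon}/\epsilon^2$. Matching $\ln(-s_{j5})/\epsilon$, with $M_1=0$, gives

$$\mathcal J_j=2\,\mathbf T_j\!\cdot\!\mathbf T_5M_j-2\sum_{i\ne j,5}\mathbf T_i\!\cdot\!\mathbf T_5M_j=2(C_F-C_j)M_j .$$

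This has the colour factor of the radiative jet functions of [22]. Altogether,

$$M^{\rm loop}=\frac a{\epsilon^2}\sum_{i=2}^4\Big[-\Sigma_i+2(C_F-C_i)(-s_{i5})^{-\epsilon}+2\sum_{j\ne i,5}\mathcal S_{ij}\,\mathbf T_j\!\cdot\!\mathbf T_5\Big]M_i+O(1/\epsilon).\tag{A5}$$

The pure $1/\epsilon^2$ pole was not used in the matching, so it is a check. At $\epsilon=0$ every bracket equals $-2C_F-2C_A$, as required.

*Soft gluon, $r=3$.* Here the first power correction is needed. By parity it suffices to take gluon 3 of positive helicity in (A2). That amplitude is exactly the eikonal current times the four-point amplitude, both written in angle spinors.

The coefficient of the box $(i,3,j)$ is its quadruple cut [23]. For MHV external helicities the vertex containing gluon 3 must itself be MHV. Both loop lines meeting it then have negative helicity and are gluons. The cut leaves the angle spinors of $i$ and $j$ unshifted. It is therefore proportional to the four-point amplitude times

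$$f^{a_3bc}\,\mathbf T_i^b\mathbf T_j^c\,\frac{\langle ij\rangle}{\langle i3\rangle\langle3j\rangle}.$$

Thus the box coefficients $V_{ij}$ have exactly the form found in the leading-power soft current [24]. As they do there, they supply all the $\ln(-s_{i3})/\epsilon$ terms of the universal formula, and no collinear double pole remains. Hence

$$M^{\rm loop}=\frac a{\epsilon^2}\Big[-(2C_F+C_A)M+\mathcal S_{12}V_{12}+\mathcal S_{15}V_{15}+\mathcal S_{25}V_{25}\Big]+O(1/\epsilon).\tag{A6}$$

A general one-loop theorem for subleading soft gluons is given in [25].

The factors $\mathcal S_{15}$ and $\mathcal S_{25}$ contain $x^{-\epsilon}$. The colour tensor of $V_{12}$ is proportional to

$$[T^c,T^{a_2}][T^c,T^{a_3}]=-\tfrac12N_c\,t_{23}-\tfrac14\delta^{a_2a_3},$$

which is orthogonal to $t_{32}$. Its kinematic factor is that of the $t_{23}$ term in (A2). Its interference with the tree amplitude is therefore proportional to the first term of (13), as used in Section II.
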